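\documentclass[prl,reprint,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{Certified Framework for Calculating Convex Roof Resource Measures\\ with Optimal Ensemble Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many quantum resources are quantified by convex roofs, which are commonly evaluated by local optimization over a Stiefel manifold. This gives an upper bound of unknown accuracy, because the search may be trapped and the number of pure states may be too small. Here we control both errors with an algorithm that adds one pure state at a time, each selected by a single pure-state optimization. For a state of rank $r$, it returns an exact decomposition into $n$ pure states and a lower bound within $Kr/n$ of its value. The constant $K$ is independent of the dimension for geometric measures, the linear entropy of entanglement and linear stabilizer entropies. The entanglement of formation costs an extra logarithmic factor. We prove that the order $r/n$ is optimal for any method that outputs $n$ pure states, and that the entanglement of formation does require a logarithm. Exact evaluation is much more demanding: we show that some separable states need $r^2$ pure product states, so that Uhlmann's bound is attained. This answers a question of DiVincenzo, Terhal and Thapliyal.
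\end{abstract}

\maketitle

\emph{Introduction.}---
Entanglement, coherence and magic each make possible tasks that cannot be performed without them, and resource theories give a common language for measuring how much of each a state contains \cite{CG}. A measure $R$ that is known on pure states is often carried over to mixed states by its convex roof \cite{BDSW,Uhlmann}. We keep track of the size of the decomposition and write
\begin{equation}
R^{(n)}(\rho)=\min\sum_{i=1}^n p_iR(\psi_i),
\end{equation}
with the minimum over $\rho=\sum_{i=1}^np_i\proj{\psi_i}$. The convex roof is $R(\rho)=\min_nR^{(n)}(\rho)$. Uhlmann showed that $n=r^2$ always suffices, where $r=\operatorname{rank}\rho$ \cite{Uhlmann}.

Evaluating $R(\rho)$ is NP-hard in general \cite{Huang}, and existing methods approach it from two sides. Lower bounds come from semidefinite programming (SDP) \cite{TMG}. A recent hierarchy converges for all continuous functions of the entanglement spectrum, but its basic form uses matrices of size $\binom{k+r-1}{k}$ at level $k$ \cite{CGR}. Upper bounds come from searching over decompositions \cite{AVM,RLL,SKB}. Zhu, Zhang, An and Zeng unified this search across resource theories by parametrizing the Stiefel manifold through polar projection \cite{ZZAZ}, and other nonconvex solvers have followed \cite{AR,HTZ}. The framework of Ref.~\cite{ZZAZ} sets $n=2d$ empirically, where $d$ is the Hilbert space dimension, and has no error bound. In the related setting of channel capacities, Shor proposed generating pure states one by one inside a linear program, without a proof of efficiency \cite{Shor}.

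The necessary size $n$ is also poorly understood. If an optimal decomposition is already known, spectral sparsification \cite{BSS} or measurement simulation \cite{KO} can be used to shorten it at a cost of order $\sqrt{r/n}$. For exact decompositions, dimension counting gives separable $q\otimes q$ states that need about $q^3/4$ terms \cite{Lockhart,CD1}, against an upper bound of $q^4$. DiVincenzo, Terhal and Thapliyal asked whether the bound $r^2$ is ever attained \cite{DTT}.

In this letter, we give a Stiefel-manifold algorithm that converges to the global optimum from every starting point and certifies its own error. The error is of order $r/n$, quadratically smaller than the sparsification bound, and no optimal decomposition is needed as input. Each step calls one optimization over a single pure state. That subproblem remains hard in general, and we identify cases in which it reduces to polynomially many eigenvalue problems.

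We apply the algorithm to the measures of entanglement, coherence and magic treated in Ref.~\cite{ZZAZ}, and prove matching lower bounds for entanglement and magic. We also settle the question of Ref.~\cite{DTT} by computing the dimension of a generic polytope of separable states, a problem posed by Chen and {\DJ}okovi\'c \cite{CD2}. All results are analytical.

\emph{Method.}---
We consider pure-state measures of the form
\begin{equation}\label{eq:family}
R(\psi)=\min_{W\in\W}\langle\psi|W|\psi\rangle,\qquad 0\le W\le KI,
\end{equation}
where $\W$ is a compact set of operators. No smoothness is assumed. Table~\ref{tab} lists examples. Appendix~A verifies them and shows that every nonnegative continuous measure is a uniform limit of measures of this form.

\begin{table}[b]
\caption{\label{tab}Constants in Eq.~\eqref{eq:family}. Here $\Delta$ is the difference between the extreme eigenvalues of the Hamiltonian.}
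\begin{ruledtabular}
\begin{tabular}{lc}
Quantity & $K$\\ \hline
Geometric measure of any resource & $1$\\
Linear entropy of entanglement & $2$\\
Linear stabilizer entropy of order $\alpha\ge1$ & $4\alpha$\\
Quantum Fisher information & $4\Delta^2$
\end{tabular}
\end{ruledtabular}
\end{table}

Let $\rho=\sum_{j=1}^r\lambda_j\proj{\lambda_j}$, and put $T=\sum_j\sqrt{\lambda_j}|\lambda_j\rangle\langle j|$ and $D=T^\dagger T$. The decompositions of $\rho$ are the families $\sqrt{p_i}|\psi_i\rangle=Tx_i$ with $x_i\in\C^r$ and $\sum_ix_ix_i^\dagger=I$. The $x_i$ are thus the rows of a Stiefel matrix $X$, and the objective is
\begin{equation}
F(X)=\sum_if(x_i),\quad f(x)=\min_{W\in\W}x^\dagger T^\dagger WTx .
\end{equation}

Given a unit vector $u\in\C^r$ and a step size $s\in(0,1]$, we define a \textit{row insertion} $X\mapsto X'$ by
\begin{equation}\label{eq:insert}
x_i'=(I-suu^\dagger)x_i,\qquad x'_{\rm new}=\sqrt{s(2-s)}\,u .
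\end{equation}
Since $(I-suu^\dagger)^2+s(2-s)uu^\dagger=I$, the result is again an exact decomposition of $\rho$. For $s<1$, it is the polar projection of $X$ with a multiple of $u$ appended as a new row.

To select $u$, let $W_i$ attain $f(x_i)$, put $B_i=T^\dagger W_iT$, and form
\begin{equation}
\Lambda=\frac12\sum_i\{B_i,x_ix_i^\dagger\},\qquad M=\frac{2\Lambda-sKD}{2-s},
\end{equation}
where the braces denote the anticommutator. We take $u$ to be a maximizer in the \textit{pure-state search}
\begin{align}\label{eq:search}
\gamma&=\max_{\|u\|=1}\,[u^\dagger Mu-f(u)]\nonumber\\
&=\max_{W\in\W}\lambda_{\max}(M-T^\dagger WT),
\end{align}
and record the number $L=\Tr M-r\gamma$.

Adding one atom per step is the idea behind the Frank--Wolfe method and sequential experimental design \cite{FW,Wynn}. The operator $\Lambda$ is the Lagrange operator of measurement theory \cite{YKL}, and $L$ is a Legendre-type bound as in Ref.~\cite{GRW}. What is specific to Eq.~\eqref{eq:insert} is that it preserves all $r^2$ constraints while its second-order cost is controlled by $\Tr D=1$.

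\begin{lemma}\label{lem:step}
We have $L\le R(\rho)$, and for every $\ell\ge L$,
\begin{equation}\label{eq:step}
F(X')-\ell\le\Big(1-\frac{2s}{r}\Big)[F(X)-\ell]+\frac{s^2}{r}(K-\ell).
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity, $y^\dagger My-f(y)\le\gamma\|y\|^2$ for all $y$. Summing over the rows of any Stiefel matrix $Y$ gives $\Tr M-F(Y)\le r\gamma$. Hence $L\le R(\rho)$.

Keeping the operator $W_i$ for the modified row gives
\begin{align*}
f(x_i')\le x_i'^\dagger B_ix_i'={}&f(x_i)-2s\operatorname{Re}\,u^\dagger B_ix_ix_i^\dagger u\\
&+s^2|u^\dagger x_i|^2\,u^\dagger B_iu .
\end{align*}
We sum over $i$, use $B_i\le KD$ and $\sum_i|u^\dagger x_i|^2=1$, and add the cost $s(2-s)f(u)$ of the new row. This yields
\[
F(X')\le F(X)-s(2-s)\gamma .
\]
Finally, $\Tr\Lambda=F(X)$ and $\Tr D=1$, so
\[
(2-s)r\gamma=2F(X)-sK-(2-s)L .
\]
The right side is at least $2[F(X)-\ell]-s(K-\ell)$, which proves Eq.~\eqref{eq:step}.
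\end{proof}

In particular, take $\ell=R(\rho)$ and $s=\delta/K$, where $\delta=F(X)-R(\rho)$. One insertion then lowers $F$ by at least $\delta^2/(rK)$, so every suboptimal local minimum can be escaped.

The algorithm starts from any Stiefel matrix $X_0$. At step $t=1,2,\dots$, it sets $s=r/(r+t)$, solves Eq.~\eqref{eq:search}, records $L_t$, and inserts the row to obtain $X_t$. After each insertion one may run any routine that does not increase $F$, such as the local optimization of Ref.~\cite{ZZAZ}.

\begin{theorem}[Certified global convergence]\label{thm:main}
Let $\ell_t=\max\{0,L_1,\dots,L_t\}$. For every $\rho$ and every $X_0$,
\begin{equation}\label{eq:main}
\ell_t\le R(\rho)\le F(X_t)\le\ell_t+\frac{r}{r+t}(K-\ell_t).
\end{equation}
In particular, starting from $X_0=I$ shows that for all $n\ge r$,
\begin{equation}\label{eq:size}
R^{(n)}(\rho)-R(\rho)\le\frac rn\,[K-R(\rho)].
\end{equation}
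\end{theorem}

\begin{proof}
The first two inequalities follow from Lemma~\ref{lem:step} and the definition of $R(\rho)$. Fix any $\ell\in[\ell_t,K]$. We show by induction that $F(X_j)-\ell\le(K-\ell)r/(r+j)$ for $j\le t$. The case $j=0$ holds because $F\le K$. With $k=r+j$, the next step has $s=r/(k+1)$. Equation~\eqref{eq:step} bounds $F(X_{j+1})-\ell$ by $K-\ell$ times
\[
\frac{k-1}{k+1}\cdot\frac rk+\frac{r}{(k+1)^2}\le\frac{r}{k+1}.
\]
The choices $\ell=\ell_t$ and $\ell=R(\rho)$ give the two claims.
\end{proof}

Thus $\lceil Kr/\epsilon\rceil$ searches determine $R(\rho)$ to accuracy $\epsilon$, however small the eigenvalues of $\rho$ are. For comparison, general cutting-plane methods \cite{LSW} applied to the $r^2$-dimensional dual problem use about $r^2\ln(1/\epsilon)$ searches, which is fewer only when $\epsilon\lesssim K/r$.

The same proof covers two variants, in which $\gamma$ denotes the value achieved by the chosen $u$. First, if each search is accurate only to $\eta/r$, then Eq.~\eqref{eq:main} holds with $\ell_t$ capped at $K$ and its leftmost term replaced by $\ell_t-\eta$. Second, if $u$ is restricted to the row directions of a given Stiefel matrix $Y$, then $L_t\le F(Y)$. Any known decomposition can therefore be compressed to $n$ terms, at a cost of at most $Kr/n$, by scanning its rows.

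\emph{Resource of entanglement.}---
Let $\psi_A=\Tr_B\proj\psi$. For the linear entropy of entanglement $E_l(\psi)=1-\Tr\psi_A^2$, Theorem~\ref{thm:main} gives a certified error of at most $2r/n$ in all dimensions.

The entanglement of formation $E_f$ is the convex roof of $S(\psi_A)=-\Tr\psi_A\ln\psi_A$. Fix $n>r$, put $\tau=r/n$, and run $n-r$ steps from $X_0=I$ with
\begin{equation}\label{eq:entfamily}
\W=\{-\ln\sigma\otimes I_B:\ \Tr\sigma=1,\ \sigma\ge\tau I/d_A\}.
\end{equation}
Here $K=\ln(d_A/\tau)$. The resulting pure-state measure is at least $S(\psi_A)$, by positivity of the relative entropy. It is at most $S(\psi_A)-\ln(1-\tau)$, by the choice $\sigma=(1-\tau)\psi_A+\tau I/d_A$. Equation~\eqref{eq:main} then shows that the computed number $\beta=\max\{0,\ell_{n-r}+\ln(1-\tau)\}$ satisfies
\begin{equation}\label{eq:eof}
\beta\le E_f\le E_f^{(n)}\le(1-\tau)\beta+\tau\ln d_A+h(\tau),
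\end{equation}
where $h$ is the binary entropy in nats. The output decomposition obeys the same upper bound. Accuracy $\epsilon\le1/2$ therefore needs only $n=O(r\epsilon^{-1}\ln(d_A/\epsilon))$ pure states.

The search can be made explicit by a net, as is done for separability in Ref.~\cite{SW}. The operators $-\ln\sigma$ lie in an operator-norm ball of radius $K/2$ in real dimension $d_A^2$. By comparing volumes, they contain an $\epsilon$-net of size at most $(1+K/\epsilon)^{d_A^2}$, independent of $\rho$ and $d_B$. Restricting $\W$ to this net changes the measure by at most $\epsilon$. The certified calculation then uses $r\,[\epsilon^{-1}\ln(d_A/\epsilon)]^{O(d_A^2)}$ eigenvalue problems of size $r$, a polynomial number for fixed $d_A$.

No method that outputs $n$ pure states can have a better rate, even on separable states.

\begin{theorem}[Optimality for entanglement]\label{thm:ent}
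There is an absolute constant $c>0$ with the following property. If $r=q^2$ and $r\le n\le cr^{5/4}$, then some separable $q\otimes q$ state $\rho$ of rank $r$ satisfies
\begin{equation}
E_l^{(n)}(\rho)\ge c\,\frac rn,\qquad E_f^{(n)}(\rho)\ge c\,\frac rn\ln\frac{en}{r}.
\end{equation}
\end{theorem}

The proof is in Appendix~B. The first bound matches Eq.~\eqref{eq:size} up to a constant throughout this range. The second matches Eq.~\eqref{eq:eof} up to a constant whenever $n\ge r^{1+a}$ with fixed $a>0$.

Zero error is a different matter. The \textit{length} of a separable state is the least number of pure product states of which it is a mixture. Consider two or more parties with dimensions $d_i\ge2$, and put
\[
\nu=\sum_i(d_i-1),\qquad N=\frac{\nu!}{\prod_i(d_i-1)!}.
\]
A generic subspace of codimension $\nu$ contains exactly $N$ product vectors up to scale, so the separable states supported on it form a polytope. Chen and {\DJ}okovi\'c asked for its dimension \cite[Open problem 1]{CD2}. Faces with finitely many extreme points have been used before to study lengths in small systems \cite{HK} and in moment problems \cite{DK}.

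\begin{theorem}[Exact length]\label{thm:length}
For almost every subspace of dimension $r=\prod_id_i-\nu$, this polytope has dimension $\min\{N,r^2\}-1$. Almost every state in it has rank $r$ and length $\min\{N,r^2\}$.
\end{theorem}

The proof is in Appendix~C. For $q\otimes q$ systems, $r=(q-1)^2+1$ and $N=\binom{2q-2}{q-1}$. At $q=8$ we have $N=3432>r^2=2500$. Each further increment of $q$ more than triples $N$ and less than doubles $r^2$. Uhlmann's bound is therefore attained for every $q\ge8$, and the maximal length in $q\otimes q$ is $q^4-O(q^3)$.

Already at $q=5$ the length is $70$, whereas $2d=50$. With $n=2d$, even the global minimum of $E_f$ or $E_l$ over the Stiefel manifold is strictly positive on these separable states. The same holds after adding a little white noise, because the mixtures of $50$ product states form a closed set.

\emph{Resource of coherence.}---
The geometric measure $C_g(\psi)=1-\max_j|\langle j|\psi\rangle|^2$ has the finite family $\W=\{I-\proj j\}_{j=1}^d$. Each search consists of $d$ eigenvalue problems, and the certified error is at most $r/n$. This measure also has an exact SDP \cite{ZDDZ}. The gain here is that the Stiefel approach acquires a guarantee and needs no smoothing of the maximum.

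The coherence of formation is the convex roof of the Shannon entropy of $|\langle j|\psi\rangle|^2$. Taking $W=-\ln\sigma$ with diagonal states $\sigma\ge\tau I/d$ gives Eq.~\eqref{eq:eof} for this measure, with $d$ in place of $d_A$.

\emph{Resource of magic-state.}---
For a system of qubits with total dimension $d$, the linear stabilizer entropy is $M_\alpha^{\rm lin}(\psi)=1-P_\alpha(\psi)$ \cite{LB}. Here $P_\alpha(\psi)=d^{-1}\sum_P|\langle\psi|P|\psi\rangle|^{2\alpha}$, summed over the Pauli strings. Theorem~\ref{thm:main} bounds the error by $4\alpha r/n$ for any number of qubits. In this case explicit states show optimality for $n$ up to a constant fraction of Uhlmann's bound.

\begin{theorem}[Optimality for magic]\label{thm:magic}
For all integers $r\le n\le r^2/8$, there is a rank-$r$ mixture $\rho$ of stabilizer states on $r$ qubits with
\begin{equation}
\frac{r}{216\,n}\le (M_2^{\rm lin})^{(n)}(\rho)\le\frac{8r}{n}.
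\end{equation}
\end{theorem}

The proof is in Appendix~D. Since $M_2^{\rm lin}(\rho)=0$, the worst-case number of pure states needed for small error $\epsilon$ is $\Theta(\min\{r/\epsilon,r^2\})$.

\emph{Beyond resource theories.}---
The constrained Holevo capacity of a channel $\mathcal N$ is $S(\mathcal N(\rho))$ minus the convex roof of the output entropy. Let $d_{\rm out}$ be the output dimension. In Eq.~\eqref{eq:entfamily}, replace the operators by $\mathcal N^\dagger(-\ln\sigma)$ and $d_A$ by $d_{\rm out}$. Since $\mathcal N^\dagger$ is positive and unital, the same argument gives $n$ signal states with average exactly $\rho$ and a certified error of at most $\tau\ln d_{\rm out}+h(\tau)$. At an optimal input, this shows that $O(d_{\rm in}\epsilon^{-1}\ln(d_{\rm out}/\epsilon))$ signals come within $\epsilon$ of the Holevo capacity of any channel.

The quantum Fisher information is four times the convex roof of the variance \cite{TP,Yu}. For it, the algorithm gives an $n$-term ensemble within $4\Delta^2r/n$ of the optimum.

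\emph{Conclusion.}---
Row insertion turns Stiefel-manifold optimization of convex roofs into a globally convergent method with two-sided bounds. For measures of the form \eqref{eq:family}, accuracy $\epsilon$ takes $O(Kr/\epsilon)$ pure states. This order is necessary in general, and exact evaluation can take all $r^2$. The lower certificate requires the pure-state search to be solved to a known accuracy, so our results do not conflict with NP-hardness. Two questions remain open: whether Theorem~\ref{thm:ent} extends beyond $n\sim r^{5/4}$, and whether the term $\tau\ln d_A$ in Eq.~\eqref{eq:eof} is needed when $n$ is a fixed multiple of $r$.

\clearpage
\onecolumngrid
\begin{center}
\textbf{\large Supplementary Material}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

Throughout, $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ denote the operator, Hilbert--Schmidt and trace norms of a matrix.

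\section{Appendix A: Operator families for the resource measures}

In each case the condition $W\ge0$ follows from $\langle\psi|W|\psi\rangle\ge R(\psi)\ge0$, so only the upper bound needs checking.

\subsection{Geometric measures, linear entropy and variance}

A geometric measure has the family $W=I-\proj\phi$, with $\phi$ running over the compact set of free pure states. Thus $K=1$.

For the linear entropy, take $W=(1+\Tr\sigma^2)I-2\sigma\otimes I_B\le2I$, with $\sigma$ running over the states of $A$. Then $\langle\psi|W|\psi\rangle=1-\Tr\psi_A^2+\|\sigma-\psi_A\|_2^2$, whose minimum is $E_l(\psi)$.

For four times the variance of $H$, take $W=4(H-\mu I)^2\le4\Delta^2I$, with $\mu$ between the extreme eigenvalues of $H$.

\subsection{Linear stabilizer entropy}

For a pure state $\phi$, put $a_P=\langle\phi|P|\phi\rangle$ and
\[
G_\phi=\frac1d\sum_P|a_P|^{2\alpha-2}a_PP,\qquad W_\phi=[1+(2\alpha-1)P_\alpha(\phi)]I-2\alpha G_\phi .
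\]
The convex function $|a|^{2\alpha}$ lies above its tangents. Hence $1-P_\alpha(\psi)\le\langle\psi|W_\phi|\psi\rangle$, with equality at $\phi=\psi$. Since $|a_P|\le1$, $d^{-1}\sum_Pa_P^2=1$ and $\alpha\ge1$, we have $P_\alpha(\phi)\le1$ and
\[
\|G_\phi\|^2\le\Tr G_\phi^2=d^{-1}\sum_P|a_P|^{4\alpha-2}\le1 .
\]
Therefore $W_\phi\le4\alpha I$.

\subsection{General continuous measures}

Let $R$ be continuous, scaled so that $0\le R\le1$. The operators $W_\phi=R(\phi)I+\kappa(I-\proj\phi)$ have $K=1+\kappa$ and define
\[
R_\kappa(\psi)=\min_\phi\,\big[R(\phi)+\kappa(1-|\langle\phi|\psi\rangle|^2)\big]\le R(\psi).
\]
A minimizer satisfies $1-|\langle\phi|\psi\rangle|^2\le1/\kappa$. By uniform continuity, $R_\kappa\to R$ uniformly as $\kappa\to\infty$.

\section{Appendix B: Optimality of the rate for entanglement}

We construct a separable state that is at trace distance of order at least $\sqrt{r/n}$ from every mixture of $n$ pure product states, and then deduce Theorem~\ref{thm:ent}. The letters $c,C$ denote positive absolute constants that may change from line to line. We use two published results.

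\textit{Covariance estimation} \cite{ALPT}. Let $Z_1,\dots,Z_m$, with $m\ge p$, be independent copies of a vector $Z\in\mathbb R^p$. Suppose that $\E ZZ^T=I$, that $\|Z\|=\sqrt p$, and that $\E e^{|\langle Z,y\rangle|/3}\le2$ for all unit $y$. Then $\|m^{-1}\sum_kZ_kZ_k^T-I\|\le C\sqrt{p/m}$ with probability at least $1-2e^{-c\sqrt p}$.

\textit{Convex concentration} \cite{Tal}. Let $g:\mathbb R^m\to\mathbb R$ be convex and $b$-Lipschitz, and let $\xi$ be uniform on $\{\pm1\}^m$. Then $g(\xi)$ differs from its median by at least $y$ with probability at most $4e^{-y^2/(16b^2)}$.

\subsection{Random product vectors}

Let $r=q^2$. Given unit product vectors $v_k^\pm\in\C^q\otimes\C^q$, $k=1,\dots,m$, let $P_k^\pm$ be their projectors and put $Q_k=P_k^+-P_k^-$. For uniform random signs $\xi$ and a set $J\subset\{1,\dots,m\}$, put
\[
H_J=\sum_{k\notin J}\xi_kQ_k .
\]
Given $\theta>0$, let $\mathcal K_J$ be the convex hull of the pure product states $\phi$ with $|\langle\phi|v_k^\pm\rangle|\le\theta$ for all $k\notin J$. We only consider sets $J$ for which $\mathcal K_J$ is nonempty.

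\begin{lemma}\label{lem:random}
There is an absolute constant $\theta\in(0,1/3)$ such that, for large $q$ and $2r\le m\le q^{5/2}$, the vectors can be chosen with the following properties.
\begin{enumerate}
\item[(i)] Any two of the $2m$ vectors have overlap at most $\theta^2/2$ in modulus.
\item[(ii)] The Gram matrix $G_{kl}=\Tr Q_kQ_l$ satisfies $\|G\|\le C$.
\item[(iii)] $\E_\xi\|H_J\|^2\le Cm/r$ for every $J$.
\item[(iv)] $\E_\xi\max_{\sigma\in\mathcal K_J}\Tr H_J\sigma\le1/4$ for every $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose all tensor factors independently and uniformly. We show that each property fails with probability at most $1/5$. Two observations are used repeatedly. The family $(\xi_kQ_k)$ has the same law as $(Q_k)$. Also, by Jensen's inequality, deleting terms from a sum with random signs cannot increase the mean of a convex function of that sum.

For uniform $x\in\C^q$, the operator $\E(xx^\dagger)^{\otimes j}$ is the symmetric projector divided by $\binom{q+j-1}{j}\ge q^j/j!$. So for any unit $w\in\C^q\otimes\C^q$, the overlap $z=|\langle w|v_k^\pm\rangle|$ satisfies
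\begin{equation}\label{eq:moments}
\E z^{2j}\le\frac{(j!)^2}{q^{2j}},\qquad \E e^{qz}\le2\,\E\cosh(qz)\le2\sum_{j\ge0}\binom{2j}{j}^{-1}\le4 .
\end{equation}

(i) By Eq.~\eqref{eq:moments}, the failure probability is at most $16m^2e^{-q\theta^2/2}$, which tends to zero.

(ii) The diagonal entries of $G$ are at most $2$. Let $G_0$ be its off-diagonal part, and let $\Sigma$ be the covariance operator of $Q_1$ on the space of Hermitian matrices. We have $\E[\Tr(Axx^\dagger)xx^\dagger]=(A+I\Tr A)/(q^2+q)$. It follows that $\Sigma$ annihilates the identity, has $2(q^2-1)$ eigenvalues at most $2q^{-3}$, and has $(q^2-1)^2$ eigenvalues at most $2q^{-4}$.

In the expansion of $\E\Tr G_0^4$, each term with four distinct indices equals $\Tr\Sigma^4\le48q^{-10}$. There are at most $2m^3$ other terms. By H\"older's inequality and Eq.~\eqref{eq:moments}, each is at most $\E G_{12}^4\le Cq^{-8}$. Thus
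\[
\E\Tr G_0^4\le48m^4q^{-10}+Cm^3q^{-8}\le C,
\]
and Markov's inequality gives (ii).

(iii) View $\sqrt{2r}\,v_k^\pm$ as vectors in $\mathbb R^{2r}$. They are isotropic by phase invariance, and Eq.~\eqref{eq:moments} gives the tail condition for covariance estimation. Using $|\langle w|v\rangle|^2=(\operatorname{Re}\langle w|v\rangle)^2+(\operatorname{Re}\langle iw|v\rangle)^2$, we obtain
\[
\Big\|\sum_kP_k^\pm-\frac mrI\Big\|\le C\sqrt{m/r}
\]
for both signs, except with probability $4e^{-cq}$. Since always $\|\sum_kQ_k\|\le m$, we get $\E\|H_\emptyset\|^2\le Cm/r$. Markov's inequality over the vectors, followed by deletion of terms, gives (iii) for all $J$ at once.

(iv) Let $\|H\|_\times$ be the maximum of $|\langle\phi|H|\phi\rangle|$ over unit product vectors. Let $\Gamma_\delta$ be the set of tensor products of two points from a $\delta$-net of the unit sphere of $\C^q$, chosen with $|\Gamma_\delta|\le(3/\delta)^{4q}$. Every unit product vector $\phi$ has a neighbor $\phi'\in\Gamma_\delta$ whose factors are each within $\delta$ of its own. Changing one factor at a time and diagonalizing, we can write $\proj\phi-\proj{\phi'}$ as a real combination of product projectors with total absolute weight at most $4\delta$. Hence
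\begin{equation}\label{eq:net}
|\langle\phi|H|\phi\rangle-\langle\phi'|H|\phi'\rangle|\le4\delta\|H\|_\times .
\end{equation}

For $a\in(0,1]$, put $z_k^\pm=|\langle\phi|v_k^\pm\rangle|$ and
\[
Y_k(\phi)=\min\{z_k^+,a\}^2-\min\{z_k^-,a\}^2 .
\]
With $z=\max\{z_k^+,z_k^-\}$, we have $|Y_k|\le\min\{z^2,az\}$. For $\lambda=q/(2a)$, Eq.~\eqref{eq:moments} and the bound $z^4\le Cq^{-4}e^{qz/2}$ give
\[
\E e^{\lambda\xi_kY_k}=\E\cosh(\lambda Y_k)\le1+\tfrac12\lambda^2\,\E[z^4e^{qz/2}]\le e^{C\lambda^2/q^4}.
\]
Bounding a maximum of exponentials by their sum, we find
\begin{equation}\label{eq:max}
\E\max_{\phi\in\Gamma_\delta}\Big|\sum_k\xi_kY_k(\phi)\Big|\le\frac{\ln(2|\Gamma_\delta|)}{\lambda}+\frac{Cm\lambda}{q^4}\le Ca\ln\frac3\delta+\frac{C}{a\sqrt q}.
\end{equation}
With $a=1$ and $\delta=1/8$, Eqs.~\eqref{eq:net} and \eqref{eq:max} give $\E\|H_\emptyset\|_\times\le C$.

Now take $a=3\theta$ and $\delta=\theta$. If $\phi$ is one of the states generating $\mathcal K_J$, its neighbor $\phi'$ has overlap at most $3\theta$ with $v_k^\pm$ for all $k\notin J$. Then $\langle\phi'|H_J|\phi'\rangle=\sum_{k\notin J}\xi_kY_k(\phi')$. By Eq.~\eqref{eq:net} and deletion of terms, the left side of (iv) is at most
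\[
\E_\xi\Big[4\theta\|H_\emptyset\|_\times+\max_{\phi'\in\Gamma_\theta}\Big|\sum_k\xi_kY_k(\phi')\Big|\Big]
\]
for every $J$. The mean of this quantity over the vectors is at most $C\theta\ln(3/\theta)+C/(\theta\sqrt q)$. This is below $1/20$ for a small absolute $\theta$ and large $q$. Markov's inequality gives (iv).
\end{proof}

\subsection{A state far from all short mixtures}

Fix vectors as in Lemma~\ref{lem:random}, and define
\[
\rho_\xi=\frac1{2m}\sum_k(P_k^++P_k^-+\xi_kQ_k),\qquad g_J(\xi)=\min_{\sigma\in\mathcal K_J}\|\rho_\xi-\sigma\|_1 .
\]
For every sign vector, $\rho_\xi$ is a separable state. If $|J|\le m/8$, property (i) gives
\[
\E_\xi\Tr H_J\rho_\xi=\frac1{2m}\sum_{k\notin J}\Tr Q_k^2\ge\frac78\Big(1-\frac{\theta^4}{4}\Big)\ge\frac34 .
\]
On the other hand, $\Tr H_J\rho_\xi\le g_J(\xi)\|H_J\|+\max_{\sigma\in\mathcal K_J}\Tr H_J\sigma$. Properties (iii) and (iv) and the Cauchy--Schwarz inequality therefore imply $\E_\xi g_J^2\ge cr/m$.

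As a function on $\mathbb R^m$, $g_J$ is convex. By (ii) and $\|\cdot\|_1\le\sqrt r\|\cdot\|_2$, it is $b$-Lipschitz with $b=C\sqrt r/m$. Convex concentration shows that its root mean square deviation from its median is at most $8b$. For large $m$, the median is thus at least $c\sqrt{r/m}$. A second application of convex concentration gives absolute constants $c_1,c_2>0$ with
\[
\Pr\big[g_J(\xi)<c_1\sqrt{r/m}\,\big]\le4e^{-c_2m}.
\]
Choose $\kappa\in(0,1/8]$ with $h(\kappa)\le c_2/2$. There are at most $e^{h(\kappa)m}$ sets with $|J|\le\kappa m$. By a union bound, one sign vector $\xi$ satisfies $g_J(\xi)\ge c_1\sqrt{r/m}$ for all of them.

Suppose a unit vector has overlap greater than $\theta$ with $j$ of the vectors $v_k^\pm$. Their Gram matrix has norm at least $j\theta^2$, and at most $1+j\theta^2/2$ by (i). Hence $j\le2/\theta^2$. Every mixture of $n$ pure product states therefore lies in some $\mathcal K_J$ with $|J|\le2n/\theta^2$.

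Set $m=\lceil2n/(\kappa\theta^2)\rceil$. If $r\le n\le cr^{5/4}$ with $c$ small enough, then $q$ is large and $2r\le m\le q^{5/2}$, as required. Adding a sufficiently small amount of white noise to $\rho_\xi$ gives a separable state $\rho$ of rank $r$ such that
\begin{equation}\label{eq:far}
\|\rho-\sigma\|_1\ge2\mu,\qquad \mu=c_3\sqrt{r/n},
\end{equation}
for every mixture $\sigma$ of $n$ pure product states. Here $c_3\in(0,1/10]$ is an absolute constant.

\subsection{Proof of Theorem~\ref{thm:ent}}

Take any $n$-term decomposition $\{p_i,\psi_i\}$ of $\rho$, and write the largest eigenvalue of the reduced state of $\psi_i$ as $1-y_i^2$, with $y_i\ge0$. The closest pure product state to $\psi_i$ differs from it by $2y_i$ in trace norm. Equation~\eqref{eq:far} thus gives $\sum_ip_iy_i\ge\mu$. Since $E_l(\psi_i)\ge y_i^2$, Jensen's inequality yields $E_l^{(n)}(\rho)\ge\mu^2$.

The entropy $S_i$ of the reduced state is at least $-\ln(1-y_i^2)\ge y_i^2$. It is also at least $y_i^2\ln(1/y_i^2)$, because the remaining eigenvalues sum to $y_i^2$. Averaging these bounds gives $S_i\ge y_iw(y_i)/2$, where $w(y)=y\ln(e/y^2)$. The function $w$ is concave and $w(\mu/2)\le1=w(1)$, so $w\ge w(\mu/2)$ on $[\mu/2,1]$. The indices with $y_i\ge\mu/2$ contribute at least $\mu/2$ to $\sum_ip_iy_i$. Therefore
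\[
\sum_ip_iS_i\ge\frac\mu4\,w\Big(\frac\mu2\Big)=\frac{\mu^2}{8}\ln\frac{4e}{\mu^2}\ge c\,\frac rn\ln\frac{en}{r},
\]
which completes the proof.

\section{Appendix C: Exact length of separable states}

The plan is to show first that the operators $|v_i\rangle\langle v_{\pi(i)}|$ built from the product vectors are independent for some permutation $\pi$. Analytic continuation then removes the permutation. We use three classical results.

\textit{Linear sections} \cite{Harris}. The product vectors form an irreducible projective variety of dimension $\nu$ and degree $N$ that lies in no hyperplane. Its intersection with a generic linear subspace of codimension $\nu-1$ is an irreducible curve of degree $N$ spanning that subspace.

\textit{Uniform position} \cite{ACGH}. Let an irreducible complex curve of degree $N$ span $\mathbb P^r$, with $r\ge2$. The hyperplanes in a nonempty Zariski-open set meet it transversally in $N$ points, any $r$ of which are linearly independent. The monodromy group of these points is the full symmetric group $S_N$.

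\textit{Gamas's theorem} \cite{Gamas}. Let $[\lambda]$ be the irreducible representation of $S_k$ with Young diagram $\lambda$. The tensor $v_1\otimes\dots\otimes v_k$ has a nonzero $[\lambda]$-isotypic component if and only if the $v_i$ can be partitioned into linearly independent sets whose sizes are the column lengths of $\lambda$.

\begin{lemma}\label{lem:perm}
Let $\dim V=r$ and $k\le r^2$. Suppose that every subfamily of $v_1,\dots,v_k\in V$ with at most $r$ members is linearly independent. Then, for some $\pi\in S_k$, the vectors $v_i\otimes\bar v_{\pi(i)}$ are linearly independent.
\end{lemma}

\begin{proof}
Choose a diagram $\lambda$ with $k$ boxes inside the $r\times r$ square, and let $\lambda'$ be its transpose. Both have columns of length at most $r$. Put $\mathbf v=v_1\otimes\dots\otimes v_k$. By Gamas's theorem, there are $S_k$-equivariant linear maps $A:V^{\otimes k}\to[\lambda]$ and $B:\bar V^{\otimes k}\to[\lambda']$ with $A\mathbf v\ne0$ and $B\bar{\mathbf v}\ne0$.

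Since $[\lambda']\cong[\lambda]^*\otimes\mathrm{sgn}$, there is a nondegenerate bilinear pairing of $[\lambda]$ with $[\lambda']$ such that $(ga,gb)=\mathrm{sgn}(g)(a,b)$ for $g\in S_k$. By irreducibility, the orbit of $B\bar{\mathbf v}$ spans $[\lambda']$. So $(A\mathbf v,Bg\bar{\mathbf v})\ne0$ for some $g$.

The functional $a\otimes b\mapsto(Aa,Bb)$ on $V^{\otimes k}\otimes\bar V^{\otimes k}$ is an alternating $k$-linear form on $V\otimes\bar V$. It is nonzero on the $k$ vectors $v_i\otimes\bar v_{g^{-1}(i)}$, which are therefore independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Put $k=\min\{N,r^2\}$. Fix a generic subspace of dimension $r+1$, in which the product vectors form an irreducible curve spanning $\mathbb P^r$. Let $\mathcal M$ be the set of pairs $x$ consisting of a hyperplane $V$ as in the uniform position theorem and an ordering $v_1(x),\dots,v_N(x)$ of its product vectors. This is a finite covering space of the set of such hyperplanes. Because the monodromy group is $S_N$, it is a connected complex manifold.

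Consider the $k$ vectors
\begin{equation}\label{eq:polar}
v_i(x)\otimes\overline{v_i(x')},\qquad i=1,\dots,k,\qquad (x,x')\in\mathcal M\times\mathcal M .
\end{equation}
With local holomorphic representatives of the $v_i$, their $k\times k$ minors are holomorphic in $x$ and antiholomorphic in $x'$. Suppose all these minors vanish for $x'=x$ in some nonempty open set. Then all their Taylor coefficients vanish there, so they vanish on an open subset of $\mathcal M\times\mathcal M$. By the identity theorem and connectedness, the vectors \eqref{eq:polar} are dependent for every pair $(x,x')$. This contradicts Lemma~\ref{lem:perm}, since $x'$ may be any reordering of $x$.

The set where the projectors $\proj{v_i(x)}$, $i\le k$, are dependent is thus locally contained in the zero set of a nonzero real-analytic function. It has measure zero. By Fubini's theorem over the $(r+1)$-dimensional subspace, the product projectors of almost every $V$ span a space of dimension at least $k$. The dimension cannot exceed $N$ or $r^2$, so it equals $k$.

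Every vector in a decomposition of a state supported on $V$ lies in $V$. The separable states supported on $V$ are therefore the convex hull of these $N$ projectors. As the projectors have unit trace, this polytope has dimension $k-1$. Its relative interior points have rank $r$, because the $v_i$ span $V$. The mixtures of at most $k-1$ vertices form a finite union of sets of dimension at most $k-2$, and $k$ vertices always suffice by Carath\'eodory's theorem. Hence almost every point has length exactly $k$.
\end{proof}

\section{Appendix D: Optimality of the rate for magic}

Let $|e_j\rangle$ be the $r$-qubit basis state in which only qubit $j$ is excited. On the span of these states, small stabilizer entropy forces a vector to concentrate on two coordinates. The problem then becomes one of approximating a graph by a graph with few edges, as in Ref.~\cite{BSS}.

\begin{lemma}\label{lem:magic}
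Let $|\psi\rangle=\sum_j\psi_j|e_j\rangle$ be a unit vector, with weights $w_j=|\psi_j|^2$ labeled in decreasing order. Put $\epsilon=1-w_1-w_2$. Then $M_2^{\rm lin}(\psi)\ge\epsilon/3$.
\end{lemma}

\begin{proof}
Up to phases, the Pauli strings are $X^aZ^b$ with $a,b\in\{0,1\}^r$. Thus $P_2(\psi)$ is the sum over $a$ of the average over $b$ of $|\langle\psi|X^aZ^b|\psi\rangle|^4$.

For $a=0$, the expectation value is $\sum_j(-1)^{b_j}w_j$, whose mean fourth power is $\sum_jw_j^4+6\sum_{j<k}w_j^2w_k^2$. If $a$ has ones exactly at $j$ and $k$, the modulus of the expectation value is $2|\operatorname{Re}\bar\psi_k\psi_j|$ or $2|\operatorname{Im}\bar\psi_k\psi_j|$, each for half of the strings $b$. Its mean fourth power is at most $8w_j^2w_k^2$. All other $a$ give zero. Hence
\[
P_2(\psi)\le\sum_jw_j^4+14\sum_{j<k}w_j^2w_k^2 .
\]
Subtracting this from $1=(\sum_jw_j)^4$ gives
\[
1-P_2(\psi)\ge\Omega+4\sum_{j<k}w_jw_k(w_j-w_k)^2,
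\]
where $\Omega$ is the probability that four independent samples from $w$ take at least three values.

Considering only the first three samples, we find $\Omega\ge\sum_{j\ne k}w_jw_k(1-w_j-w_k)\ge(1-w_1)\epsilon$. This proves the claim if $w_1\le2/3$. Otherwise $w_k\le1/6$ for $k\ge3$, and the terms with $j=1$ and $k\ge3$ contribute at least $4\cdot\frac23\cdot\frac14\,\epsilon\ge\epsilon/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:magic}]
The hypothesis forces $r\ge8$, so $b=\lceil2n/r\rceil$ satisfies $2\le b\le(r-1)/2$. Consider the graph on $\mathbb Z_r$ with edges $\{j,j+a\}$ for $1\le a\le b$. It is regular and has $m=rb\in[2n,3n]$ edges. Define
\[
\rho=\frac1m\sum_{\text{edges }\{j,k\}}\frac{(|e_j\rangle+|e_k\rangle)(\langle e_j|+\langle e_k|)}{2}.
\]
Each term is a Bell pair with all other qubits in $|0\rangle$, and so is a stabilizer state. Every vertex lies in a triangle, so the range of $\rho$ is the span of all the $|e_j\rangle$ and its rank is $r$. In this basis, $\rho$ has diagonal entries $1/r$ and entries $1/(2m)$ on the edges. The upper bound is Eq.~\eqref{eq:size} with $K=8$.

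For the lower bound, write an $n$-term decomposition as $\rho=\Psi\Psi^\dagger$, where $\Psi$ is the $r\times n$ matrix with columns $\sqrt{p_i}\,\psi_i$. Form $\Phi$ by keeping the two entries of largest modulus in each column, and put $\sigma=\Phi\Phi^\dagger$. Lemma~\ref{lem:magic} gives
\begin{equation}\label{eq:trunc}
\sum_ip_iM_2^{\rm lin}(\psi_i)\ge\tfrac13\|\Psi-\Phi\|_2^2 .
\end{equation}
A vector $y$ with at most two nonzero entries satisfies $yy^\dagger\le2\operatorname{diag}(yy^\dagger)$. Both $\rho$ and $\sigma$ are sums of such terms, and their diagonal entries are at most $1/r$. So $\|\Psi\|^2$ and $\|\Phi\|^2$ are at most $2/r$, and
\[
\|\rho-\sigma\|_2^2\le(\|\Psi\|+\|\Phi\|)^2\,\|\Psi-\Phi\|_2^2\le\frac8r\,\|\Psi-\Phi\|_2^2 .
\]
On the other hand, $\sigma$ vanishes on at least $m-n$ edges. Since $2n\le m\le3n$,
\[
\|\rho-\sigma\|_2^2\ge\frac{2(m-n)}{(2m)^2}\ge\frac1{9n}.
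\]
Thus $\|\Psi-\Phi\|_2^2\ge r/(72n)$, and Eq.~\eqref{eq:trunc} completes the proof.
\end{proof}

\end{document}
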